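# Linear Boundary Control of the Semilinear Heat Equation with an Arbitrarily Large Lipschitz Constant: An Explicit Design and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear boundary controllers for the semilinear heat equation are usually certified by treating the nonlinearity as a disturbance, which requires a small Lipschitz constant $\sigma$. We study whether this restriction comes from the methods or from the problem when the reaction term $f(x,z)$ is pointwise and time-invariant. If $f$ is bounded, and analytic near $z=0$, no smallness is needed. We give an explicit linear controller of order $O(1+\sigma^4)$ that measures the temperature at one end, controls the flux at the other, and globally exponentially stabilizes every such plant without knowing $f$. We then prove that neither assumption on $f$ can be dropped. Above an absolute value of $\sigma$, every linear time-invariant boundary feedback has an unbounded solution for some $f$, even if it is infinite-dimensional and measures the whole state. Moreover, there is one smooth, globally Lipschitz $f$ that no such feedback globally exponentially stabilizes, even when $f$ is known.

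## 1 Introduction

Global boundary stabilization of semilinear parabolic equations has been studied using small-gain arguments [1], control Lyapunov functionals [2], and modal decomposition [3–5]. Finite-dimensional output-feedback controllers were obtained in [6,7], under conditions that are feasible when the nonlinearity is small enough. Selivanov and Fridman [8] designed a linear output-feedback controller for an unknown nonlinearity and proved that the admissible Lipschitz constant $\sigma$ does not decrease with the controller order. In their example it reaches $0.382$ with six modes. This raises the question of how large a nonlinearity linear boundary feedback can handle.

For nonlocal nonlinearities there is an elementary obstruction (Remark 1). In the same spirit, Karafyllis and Krstic [1] showed that boundary feedback cannot make the gain from a distributed disturbance to the state arbitrarily small. Both obstructions apply to arguments that use only an $L^2$ bound on the nonlinearity. They leave open the case of a reaction term $f(x,z)$ that acts pointwise and does not depend on time.

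The preprint [9] announces stabilization for every Lipschitz constant. It assumes a known $f(z)$ and Dirichlet conditions, and it combines a linear state feedback with a nonlinear PDE observer whose number of interior sensors grows with $\sigma$. Theorem 2 below shows that a linear state-feedback result of this kind cannot hold for the plants considered here.

Our first result (Theorem 1) removes the smallness condition for bounded reaction terms that are analytic near zero, such as $\sigma\sin z$ or a saturation of slope $\sigma$. The actuator, the sensor, and the controller class are those of [8]. The controller is given by a formula containing no information about the reaction term. The proof shows that the region where the solution is small spreads from the sensor to the actuator. It draws on the idea of solving the heat equation in the space variable within Gevrey classes in time, which is used for open-loop control in [10–12].

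Our second result (Theorem 2) shows that, for general Lipschitz reaction terms, the restriction on $\sigma$ is intrinsic to linear time-invariant feedback. Neither additional sensors, nor an infinite-dimensional controller, nor exact knowledge of $f$ removes it. The obstruction is nonlinear, since one controller stabilizes all linear terms $a(x)z$ of any prescribed size. Classical counterexamples to the Aizerman and Kalman conjectures [13] exhibit such a gap for particular loops, whereas here it occurs for every controller. A different limitation of linear feedback, for families of linear discrete-time plants, was found in [14].

*Notation:* $\|\cdot\|$ is the norm of $L^2(0,\pi)$ or of the closed-loop state space, $a_+=\max\{a,0\}$, and $\mathbf 1_E$ and $|E|$ are the indicator and measure of $E$. Square roots have nonnegative real part. The Fourier transform is $\hat v(\omega)=\frac1{2\pi}\int v(t)e^{-i\omega t}dt$. Constants $C,C_0,C_1,C_2$ are absolute, while $c,c_1$ may depend on the plant and controller. The values of $C$ and $c$ may change from line to line.

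### 1.1 The weighted product inequality

Let $\rho\colon\mathbb R\to[0,\infty)$ be bounded and continuous, with
$$
\rho(\omega+\eta)\le\rho(\omega)+\min\{\rho(\eta),\sqrt{|\eta|}\}.\tag{1}
$$
Let $\chi_\tau(t)=(2\pi)^{-1/2}e^{-(t-\tau)^2/2}$. For $d\in[0,\pi]$, define
$$
[v]_d=\int_{\mathbb R}e^{d\rho(\omega)}|\hat v(\omega)|\,d\omega,\qquad \|v\|_{(d)}=\sup_{\tau\in\mathbb R}\,[\chi_\tau v]_d .
$$
These are norms of Wiener type. We need their standard algebra property with a constant that does not depend on $\rho$.

**Lemma 1 (Weighted product inequality).** There is $C_1\ge1$ such that, for bounded continuous $v$ and $\tilde v$,
$$
\sup_t|v(t)|\le C_1\|v\|_{(d)},\qquad \|v\tilde v\|_{(d)}\le C_1\|v\|_{(d)}\|\tilde v\|_{(d)} .
$$

**Proof.** The first bound follows from Fourier inversion of $\chi_tv$ at time $t$. Since products become convolutions, (1) gives
$$
[v\tilde v]_d\le[v]_d[\tilde v]_d,\qquad [\chi_\tau v]_d\le C[v]_d .\tag{2}
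$$
Given $\tau$ and $\theta$, choose $\beta\in\{-1,1\}$ with $\beta(\theta-\tau)=|\theta-\tau|$. Then
$$
e^{\beta t}\chi_\tau=e^{\frac12+\beta\tau}\chi_{\tau+\beta},\qquad e^{-\beta t}\chi_\theta=e^{\frac12-\beta\theta}\chi_{\theta-\beta}.\tag{3}
$$
Since $2\sqrt\pi\int\chi_\theta^2\,d\theta=1$, we obtain
$$
\chi_\tau v\tilde v=2\sqrt\pi\int e^{1-|\tau-\theta|}\chi_{\tau+\beta}\,(\chi_{\theta-\beta}v)(\chi_\theta\tilde v)\,d\theta .
$$
Applying (2) under the integral completes the proof. ∎

## 2 The semilinear heat PDE with a pointwise nonlinearity

We study the plant
$$
\begin{aligned}
&z_t=z_{xx}+q(x)z+f(x,z(x,t)),\qquad x\in(0,\pi),\\
&z_x(0,t)=0,\qquad z_x(\pi,t)=u(t),\qquad y(t)=z(0,t),
\end{aligned}\tag{4}
$$
with a real $q\in L^\infty(0,\pi)$. We write $f\in\mathrm{Lip}(\sigma)$ if $f$ is real, measurable in $x$, and
$$
f(x,0)=0,\qquad |f(x,z_1)-f(x,z_2)|\le\sigma|z_1-z_2| .
$$
In Section 3 we also assume that, for some $\delta>0$,
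$$
|f(x,z)|\le\sigma\delta\quad\text{for all }z\in\mathbb R,\tag{5}
$$
$$
f(x,z)=\sum_{j\ge1}a_j(x)z^j\quad\text{for }|z|<\delta,\qquad |a_j(x)|\le\sigma\delta^{1-j}.\tag{6}
$$

Every bounded Lipschitz $f(z)$ that vanishes at zero and is analytic near zero satisfies these conditions for some $\sigma$ and $\delta$. Examples are $\sigma\sin z$ and $\sigma z/(1+z^2)$ with $\delta=1$, and the saturation $\max\{-1,\min\{1,\sigma z\}\}$ with $\delta=1/\sigma$. The function $\sigma z/(1+\sigma|z|)$, which approximates this saturation in [8], does not satisfy (6).

**Remark 1 (Nonlocal terms).** Let $q>0$ be constant and $\varphi_1=\sqrt{2/\pi}\cos x$. The nonlocal term $\langle z,\varphi_1\rangle\varphi_1$ has Lipschitz constant $1$ in $L^2$ and gives the first two modes the same eigenvalue $q$. A combination of these modes then grows regardless of $u$. Hence no argument based only on the $L^2$ Lipschitz bound can reach $\sigma=1$.

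## 3 Controller design and stability analysis via spatial continuation

### 3.1 Dynamic controller structure

For $N\in\mathbb N$, let
$$
\Omega=\frac{\sqrt N}{16},\qquad p_N(s)=\pi s\prod_{n=1}^{N-1}\Bigl(1+\frac s{n^2}\Bigr),\qquad 
K(s)=\frac{p_N(s+\Omega)-p_N(s)}{\bigl(1+(s+\Omega)/N^2\bigr)^N}.\tag{7}
$$
The controller is the order-$N$ companion realization of this strictly proper function:
$$
\dot w=A_cw+B_cy,\qquad u=-C_cw,\qquad C_c(sI-A_c)^{-1}B_c=K(s).\tag{8}
$$
The polynomial $p_N$ is the $N$-mode truncation of the characteristic function of the heat equation. The choice (7) brings the closed-loop characteristic function close to that of $z_t=z_{xx}-\Omega z$, the usual backstepping target [15].

With $Z=(z,w)\in L^2(0,\pi)\times\mathbb R^N$, the closed loop is $\dot Z=\mathcal A_qZ+(f(\cdot,z),0)$, where
$$
\mathcal A_qZ=(z''+qz,\;A_cw+B_cz(0)),
$$
$$
D(\mathcal A_q)=\{(z,w)\colon z\in H^2,\ z'(0)=0,\ z'(\pi)=-C_cw\}.
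$$
By the trace inequality, $-\mathcal A_q$ is associated with a continuous quasi-coercive form on $H^1\times\mathbb R^N$. Thus $\mathcal A_q$ has compact resolvent and generates an analytic semigroup, which maps the state space into $H^1\times\mathbb R^N$ with norm $O(t^{-1/2})$ as $t\to0$. For $f\in\mathrm{Lip}(\sigma)$, mild solutions are therefore global, unique, and continuous in the initial state [16]. On every bounded interval $(0,T]$ they satisfy
$$
\|Z(t)\|+t^{1/2}\|z(\cdot,t)\|_{H^1}\le c\|Z(0)\|.\tag{9}
$$

**Proposition 1 (Closed-loop kernel).** Let $\Omega\ge8$ and $\|q\|_{L^\infty}\le\sqrt\Omega/120$. Then $\|e^{t\mathcal A_q}\|\le ce^{-\Omega t/2}$. For $\operatorname{Re}s\ge-\Omega/2$, the first component of $(s-\mathcal A_q)^{-1}(g,0)$ is $\int_0^\pi G_q(x,\xi,s)g(\xi)\,d\xi$, where, with $\kappa=\sqrt{s+\Omega}$,
$$
|G_q(x,\xi,s)|\le\frac{26}{|\kappa|}\,e^{\varrho(x-\xi)}\quad\text{for every }\varrho\in\bigl[\min\{\operatorname{Re}\kappa,N\},\,\operatorname{Re}\kappa\bigr].\tag{10}
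$$

The proof is given in Appendix A.

### 3.2 The weighted gain

The bound (10) allows a large amplification from $\xi$ to $x>\xi$. We absorb it in a weight that depends on both position and frequency. Let
$$
r(\omega)=\operatorname{Re}\sqrt{\Omega+i\omega},\qquad \rho(\omega)=\min\{r(\omega),N\}.
$$
Since $2r(\omega)^2=\Omega+|\Omega+i\omega|$, we have $r(\omega+\eta)\le r(\omega)+\sqrt{|\eta|/2}$ and $r(\eta)\ge\max\{\sqrt\Omega,\sqrt{|\eta|/2}\}$. Hence $\rho$ satisfies (1).

**Lemma 2 (Weighted gain).** Under the conditions of Proposition 1, let $g\in L^\infty((0,\pi)\times\mathbb R)$ and
$$
Z(t)=\int_{-\infty}^te^{(t-t')\mathcal A_q}(g(\cdot,t'),0)\,dt'.\tag{11}
$$
Then $\|z(x,\cdot)\|_{(d)}$ is finite and continuous in $(x,d)\in[0,\pi]^2$. For $0\le x\le\ell\le\pi$,
$$
\|z(x,\cdot)\|_{(\ell-x)}\le\frac{C_2}{\sqrt\Omega}\Bigl(\operatorname*{ess\,sup}_{0<\xi<\ell}\|g(\xi,\cdot)\|_{(\ell-\xi)}+\operatorname*{ess\,sup}_{\ell<\xi<\pi,\ t\in\mathbb R}|g(\xi,t)|\Bigr),\tag{12}
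$$
where a supremum over the empty set is zero.

**Proof.** *Continuity.* The function $\chi_\tau Z$ solves the linear equation with the source $h=\chi_\tau(g,0)+\dot\chi_\tau Z$. This source is bounded in $L^2(\mathbb R)$, with values in the state space, uniformly in $\tau$. The resolvent bound for a stable analytic semigroup and the equation for $z$ give
$$
(1+|\omega|)\|\widehat{\chi_\tau z}(\cdot,\omega)\|+\|\widehat{\chi_\tau z}(\cdot,\omega)\|_{H^2}\le c\|\hat h(\omega)\|.
$$
By interpolation, $\|\widehat{\chi_\tau z}(\cdot,\omega)\|_{H^{2/3}}\le c(1+|\omega|)^{-2/3}\|\hat h(\omega)\|$. By the Cauchy–Schwarz inequality, the integral of the right-hand side is bounded uniformly in $\tau$. Since $H^{2/3}\subset C^{1/6}$, the map $x\mapsto z(x,\cdot)$ is Hölder continuous in $\|\cdot\|_{(0)}$. The claim follows because $\|v\|_{(d')}\le e^{N|d-d'|}\|v\|_{(d)}$.

*The bound.* Write $z=\int z^\theta d\theta$, where $z^\theta$ is given by (11) with $\chi_\theta g$ in place of $g$. The semigroup decays faster than $e^{-t}$, so we may take the Fourier transform of $e^{-\beta t}z^\theta$ for $\beta=\pm1$. By (3),
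$$
\chi_\tau z^\theta(x,\cdot)=e^{1-|\tau-\theta|}\chi_{\tau+\beta}\,v,\qquad 
\hat v(\omega)=\int_0^\pi G_q(x,\xi,\beta+i\omega)\,\widehat{\chi_{\theta-\beta}g}(\xi,\omega)\,d\xi .
$$
In view of (2), it suffices to bound $[v]_{\ell-x}$ by an expression of the form on the right of (12).

For $s=\beta+i\omega$, we have $|\kappa-\sqrt{\Omega+i\omega}|\le1$. Using (10) with the smallest $\varrho$ for $\xi<\ell$ and the largest for $\xi>\ell$, we find
$$
e^{(\ell-x)\rho}|G_q(x,\xi,\beta+i\omega)|\le
\begin{cases}C\Omega^{-1/2}e^{(\ell-\xi)\rho},&\xi<\ell,\\[2pt] Cr^{-1}e^{-(\xi-\ell)r},&\xi>\ell.\end{cases}
$$
The first line gives the first term of (12). By the Cauchy–Schwarz inequality and Plancherel's theorem, the second line contributes at most $C\operatorname{ess\,sup}_{\xi>\ell}|g|$ times
$$
\int_0^\infty\Bigl(\int_{\mathbb R}r(\omega)^{-2}e^{-2\xi r(\omega)}d\omega\Bigr)^{1/2}d\xi .
$$
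The substitution $\omega=\Omega\omega'$, $\xi=\xi'/\sqrt\Omega$ shows that this integral is $\Omega^{-1/2}$ times its value at $\Omega=1$. That value is finite, since the integrand is $O(|\ln\xi|^{1/2})$ at zero and decays exponentially at infinity. ∎

### 3.3 Absence of bounded oscillations

To the right of $\ell$, the bound (12) needs only the amplitude of the nonlinearity. To the left, it needs a weighted norm, which Lemma 1 supplies while the state is small there. This allows us to move $\ell$ from $0$ to $\pi$.

**Lemma 3 (Spatial continuation).** Let the conditions of Proposition 1 hold, let $f\in\mathrm{Lip}(\sigma)$ satisfy (5) and (6), and let $\sqrt\Omega\ge8C_1C_2\sigma$. Then $Z\equiv0$ is the only solution of (4), (8) that is defined and bounded for all $t\in\mathbb R$.

**Proof.** Replacing $Z$ by $Z/\delta$, we may take $\delta=1$. A bounded solution satisfies (11) with $g=f(x,z)$ and $|g|\le\sigma$. By Lemma 2,
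$$
n(\ell)=\max_{0\le x\le\ell}\|z(x,\cdot)\|_{(\ell-x)}
$$
is continuous on $[0,\pi]$, and $n(0)\le1/(8C_1)$.

Suppose that $n(\ell)\le1/(2C_1)$. By Lemma 1, $|z|\le1/2$ on $[0,\ell]\times\mathbb R$. Hence (6) applies there and gives
$$
\|g(\xi,\cdot)\|_{(\ell-\xi)}\le\sigma\sum_{j\ge1}C_1^{j-1}n(\ell)^j\le2\sigma n(\ell),\qquad \xi<\ell .
$$
Then (12) yields
$$
n(\ell)\le\frac{2n(\ell)+\mathbf 1_{\{\ell<\pi\}}}{8C_1}\le\frac1{4C_1}.\tag{13}
$$
Thus $n$ takes no values in $(1/(4C_1),1/(2C_1)]$. By continuity, (13) holds for all $\ell$. At $\ell=\pi$ it implies $n(\pi)\le n(\pi)/4$, so $z\equiv0$. Since $A_c$ is Hurwitz, $w\equiv0$. ∎

### 3.4 Global stabilization

**Theorem 1 (Stabilization for any $\sigma$).** There is an absolute constant $C_0$ with the following property. Let $\sigma>0$ and
$$
N\ge C_0(1+\sigma)^4 .
$$
Then, for every $q$ with $\|q\|_{L^\infty}\le\sigma$ and every $f\in\mathrm{Lip}(\sigma)$ satisfying (5) and (6), there is $M\ge1$ such that all solutions of (4) under the controller (7), (8) satisfy
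$$
\|Z(t)\|\le Me^{-\sqrt N\,t/64}\|Z(0)\|,\qquad t\ge0.\tag{14}
$$

**Proof.** Take $\delta=1$ as before, and note that the rate in (14) is $\Omega/4$. Since $\sqrt\Omega=N^{1/4}/4$, we can choose $C_0$ so that Lemma 3 applies and Proposition 1 holds for both $q$ and $q+a_1$.

*Small initial states.* By (6) and the Lipschitz bound, $|f(x,z)-a_1(x)z|\le4\sigma z^2$ for all $z$. Choose $T$ with $\|e^{T\mathcal A_{q+a_1}}\|\le\frac12e^{-\Omega T/4}$. By (9), $\|z(\cdot,t)^2\|\le ct^{-1/2}\|Z(0)\|^2$ on $(0,T]$. Variation of constants then gives
$$
\|Z(T)\|\le\tfrac12e^{-\Omega T/4}\|Z(0)\|+c\|Z(0)\|^2 .
$$
Iterating and using (9), we obtain (14) on some ball $\|Z(0)\|\le\varepsilon$.

*Bounded initial states.* Since $f$ is bounded, there is $c_1\ge1$ such that all solutions satisfy
$$
\|Z(t)\|\le c_1e^{-\Omega t/2}\|Z(0)\|+c_1 .\tag{15}
$$
We claim that all solutions with $\|Z(0)\|\le2c_1$ visit the $\varepsilon$-ball before a common time. Otherwise, there are such solutions $Z_j$ with $\|Z_j(t)\|>\varepsilon$ on $[0,j]$. By (9) and (15), for each $t$ the states $Z_j(j+t)$ with large $j$ are bounded in $H^1\times\mathbb R^N$, and hence precompact. A diagonal argument and continuous dependence give a bounded solution on $\mathbb R$ with $\|Z(0)\|\ge\varepsilon$, contradicting Lemma 3. The claim and (9) extend (14) to $\|Z(0)\|\le2c_1$.

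*Large initial states.* If $\|Z(0)\|>2c_1$, define $t_*$ by $e^{-\Omega t_*/4}\|Z(0)\|=1$. By (15), $\|Z(t)\|\le2c_1e^{-\Omega t/4}\|Z(0)\|$ on $[0,t_*]$. In particular $\|Z(t_*)\|\le2c_1$, and the previous step applies from $t_*$ onward. ∎

**Corollary 1 (Sample-and-hold).** For each plant in Theorem 1, there is $h>0$ such that global exponential stability persists under the input $u(t)=-C_cw(t_k)$, $t\in[t_k,t_{k+1})$, whenever $t_0=0$, $t_k\uparrow\infty$, and $t_{k+1}-t_k\le h$.

**Proof.** Choose $T$ with $Me^{-\Omega T/4}\le1/4$, and let $h\le1$. On $[t_j,t_j+T+1]$, the energy estimate and the trace inequality bound $\sup\|Z\|^2+\int\|z\|_{H^1}^2dt$ by $c\|Z(t_j)\|^2$, with $c$ independent of the sampling. Hence $\|\dot w\|_{L^2}\le c\|Z(t_j)\|$, and the input error is at most $c\sqrt h\|Z(t_j)\|$. The same energy estimate shows that $Z$ stays within $c\sqrt h\|Z(t_j)\|$ of the unsampled solution starting from $Z(t_j)$. For small $h$, the norm is therefore at least halved at the first sampling instant after $t_j+T$. ∎

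**Remark 2 (Size of the controller).** The constants have not been optimized, and $C_0$, the controller gains, and the overshoot $M$ may be very large. Theorem 1 establishes what is achievable. For small $\sigma$, the design of [8] gives much smaller controllers.

## 4 Limits of linear feedback

### 4.1 General linear feedback

We now drop (5) and (6) and enlarge the class of controllers. A *linear feedback* is a real Banach space $W$ together with the generator $\mathcal A$ of a $C_0$-semigroup on $L^2(0,\pi)\times W$ such that, for every $(z,w)\in D(\mathcal A)$,
$$
z\in H^2(0,\pi),\qquad z'(0)=0,\qquad \text{the first component of }\mathcal A(z,w)\text{ is }z''.
$$
Nothing else is assumed about the condition at $x=\pi$ or the dynamics of $w$. This covers any well-posed linear time-invariant controller acting at $x=\pi$, including static full-state laws and PDE observers. The closed loop is
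$$
\dot Z=\mathcal AZ+(F(\cdot,z),0),\qquad F(x,z)=q(x)z+f(x,z),\tag{16}
$$
understood in the mild sense.

Let $\lambda_0$ be a sufficiently large absolute constant, and let $\sigma_*=6\lambda_0$. None of the largeness conditions on $\lambda_0$ used below depends on $\mathcal A$. In Sections 4.1 and 4.2 we assume, aiming at a contradiction, that

**(B)** for every $F\in\mathrm{Lip}(\sigma_*)$, all solutions of (16) are bounded on $[0,\infty)$.

Taking $F=0$ and using the uniform boundedness principle, we get $\|(s-\mathcal A)^{-1}\|\le c/\operatorname{Re}s$ for $\operatorname{Re}s>0$. Let $k=\sqrt s$. Since $|\arg k|<\pi/4$,
$$
\tfrac13e^{x\operatorname{Re}k}\le|\cosh kx|\le e^{x\operatorname{Re}k},\qquad x\ge0 .\tag{17}
$$

For $g$ supported in $[0,1]$, the first component of $(s-\mathcal A)^{-1}(g,0)$ solves $sz-z''=g$, $z'(0)=0$. It therefore differs from the half-line solution by a multiple of $\cosh kx$. Thus it equals $G(s)g$, where $G(s)$ has the kernel
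$$
G(x,\xi,s)=H(x,\xi,s)-\frac{\cosh kx}{\cosh k\xi}P(\xi,s),\qquad H=\frac{\cosh(k\min\{x,\xi\})\,e^{-k\max\{x,\xi\}}}k .\tag{18}
$$
Here $P(\cdot,s)\in L^2(0,1)$ is analytic in $s$, and $P(\cdot,\bar s)=\overline{P(\cdot,s)}$. It describes how the controller reacts to a source at $\xi$.

Both $G(s)$ and $H(s)$ are uniformly bounded operators for $\operatorname{Re}s\ge1$, while $\|\cosh k\cdot\|_{L^2(0,\pi)}\ge e^{3\operatorname{Re}k}/C$. Therefore
$$
\|P(\cdot,s)\|_{L^2(0,1)}\le ce^{-2\operatorname{Re}k},\qquad \operatorname{Re}s\ge1.\tag{19}
$$

For $\ell\in(0,1]$, define
$$
m(\ell,s)=\max\Bigl\{\Bigl|\int_0^\ell a(\xi)P(\xi,s)\,d\xi\Bigr|\colon a\text{ real},\ |a|\le1\Bigr\}.
$$
This function is continuous in $s$, and $m\le\|P(\cdot,s)\|_{L^1(0,\ell)}\le2m$. We call a pair $(\ell,\lambda)$ *active* if $m(\ell,s)\ge\lambda^{-2}$ for some $s$ with $\operatorname{Re}s=\lambda$. Informally, the controller then responds to sources in $(0,\ell)$ that grow at the rate $\lambda$.

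By (19), no pair with large enough $\lambda$ is active. We will show that (B) forces the opposite. The first two steps use only linear terms $F=a(x)z$.

**Proposition 2 (Initial activity).** Under (B), the pair $(\lambda_0^{-1/2},\lambda_0)$ is active.

**Proposition 3 (Response at a higher frequency).** Under (B), let $(\ell,\lambda)$ be active and $\lambda\ge\lambda_0$. Then there are $\Lambda\ge2\lambda$ and $\nu\ge1$ such that
$$
m\bigl(\ell,\Lambda(1+i\nu)\bigr)\ge\exp(-\Lambda^{1/5}).
$$

The proofs are given in Appendices B and C.

### 4.2 Destabilization by frequency conversion

The next step uses a nonlinearity with two parts. The left part turns a steadily growing signal into an oscillation, which the controller amplifies toward the right. The right part rectifies this oscillation, and the result diffuses back. Diffusion attenuates the rectified signal much less than the oscillation, so the loop is unstable unless the controller also responds to the right part.

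**Lemma 4 (Frequency conversion).** Under (B), let $\lambda\ge\lambda_0$, $\nu\ge1$, $d=\lambda^{-1/4}$, and $\ell+2d\le1$. If
$$
m\bigl(\ell,\lambda(1+i\nu)\bigr)\ge\exp(-\lambda^{1/5}),\tag{20}
$$
then $(\ell+2d,\lambda)$ is active.

**Proof.** Suppose it is not. For $n\in\mathbb Z$, put
$$
\mu=\sqrt\lambda,\qquad s_n=\lambda(1+i\nu n),\qquad k_n=\sqrt{s_n},\qquad \alpha_n=\operatorname{Re}k_n-\mu .
$$
Then $\|P(\cdot,s_n)\|_{L^1(0,\ell+2d)}\le2\lambda^{-2}$ for all $n$. Let $J=(0,\ell)$ and
$$
E=\{\xi\in(\ell+d,\ell+2d)\colon|P(\xi,s_0)|+|P(\xi,s_1)|\le1/\lambda\}.
$$
By Chebyshev's inequality, $|E|\ge d/2$. For $n\ne0$, we have $\operatorname{Re}k_n\ge\mu\max\{1.09,\sqrt{\nu|n|/2}\}$, so $\alpha_n\ge\mu\sqrt{\nu|n|}/20$. Hence
$$
\varepsilon:=d^{-1}\sum_{n\ne0}e^{-\alpha_nd}\le\exp\bigl(-\lambda^{1/4}\sqrt\nu/40\bigr).\tag{21}
$$

*Step 1: The nonlinearity.* Let $\phi(x)=-\arg\bigl(P(x,s_1)/\cosh k_1x\bigr)$, with $\arg0=0$, and
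$$
F(x,z)=\mathbf 1_E(x)|z|+\mathbf 1_J(x)\frac z{2\nu}\cos\Bigl(\nu\ln\frac{|z|}{\cosh\mu x}+\phi(x)\Bigr).
$$
Then $F\in\mathrm{Lip}(1)$. We seek $z=e^{\lambda t}\cosh(\mu x)\,v(x,\tau)$, where $\tau=\nu\lambda t$ lies on the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ with normalized measure. For such $z$, we have $F(x,z)=e^{\lambda t}\cosh(\mu x)\,\mathcal N(v)$, where
$$
\mathcal N(v)=\mathbf 1_E|v|+\mathbf 1_J\frac v{2\nu}\cos\bigl(\tau+\nu\ln|v|+\phi(x)\bigr)
$$
is pointwise $1$-Lipschitz in $v$.

Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the $L^1$ and $L^2$ norms on $(J\cup E)\times\mathbb T$, and let the index $n$ denote Fourier coefficients in $\tau$. Consider a source $g=e^{\lambda t}\cosh(\mu x)\gamma(x,\tau)$ supported in $J\cup E$. The solution $\int_{-\infty}^te^{(t-t')\mathcal A}(g,0)\,dt'$ has a first component of the above form. By (18), it corresponds to $v=\mathcal G\gamma$, where
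$$
v_n(x)=\int H_n(x,\xi)\gamma_n(\xi)\,d\xi-\zeta_n\frac{\cosh k_nx}{\cosh\mu x},\qquad 
\zeta_n=\int\frac{\cosh\mu\xi}{\cosh k_n\xi}P(\xi,s_n)\gamma_n(\xi)\,d\xi,\tag{22}
$$
and $H_n=H(x,\xi,s_n)\cosh\mu\xi/\cosh\mu x$. By (17),
$$
|H_n(x,\xi)|\le\frac{e^{-\alpha_n|x-\xi|}}\mu,\qquad \frac{e^{\alpha_nx}}3\le\frac{|\cosh k_nx|}{\cosh\mu x}\le2e^{\alpha_nx}.\tag{23}
$$

*Step 2: A fixed point.* Each map $\gamma_n\mapsto v_n$ is compact, and its norm tends to zero as $|n|\to\infty$ by (19) and (23). So $\mathcal G$ is compact on the real space $L^2$. A sequence that is bounded in $L^2$ and tends to zero in $L^1$ tends to zero weakly in $L^2$. Compactness therefore gives $\|\mathcal G\gamma\|_2\le\frac12\|\gamma\|_2+c\|\gamma\|_1$ for some $c$.

Define the continuous map
$$
\Gamma(v)=\frac{\mathcal N(v)}{\max\{1,\|v\|_1\}}+(1-\|v\|_1)_+\frac{\mathbf 1_E}{|E|}.
$$
Since $\|\Gamma(v)\|_1\le1$ and $\|\Gamma(v)\|_2\le\|v\|_2+|E|^{-1/2}$, the map $\mathcal G\Gamma$ sends a large ball of $L^2$ into itself. By Schauder's theorem, it has a fixed point $v$.

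If $\|v\|_1\ge1$, this fixed point gives an exponentially growing solution of (16) with the nonlinearity $F/\|v\|_1\in\mathrm{Lip}(1)$, contrary to (B). Hence $\|v\|_1<1$. Then $\gamma=\Gamma(v)$ satisfies
$$
\gamma=\mathcal N(v)\ \text{ on }J,\qquad \gamma\ge0\ \text{ on }E,\qquad \int_E\gamma_0\,d\xi=1-\|v\|_{L^1(J\times\mathbb T)}.\tag{24}
$$

*Step 3: The oscillating response is small.* Take the $L^1(E)$ norm in the first formula of (22). Using (23), $\|v\|_1<1$, $\|\gamma\|_1\le1$, and $|E|\ge d/2$, we obtain
$$
|\zeta_n|\le12\,d^{-1}e^{-\alpha_n(\ell+d)}.\tag{25}
$$

*Step 4: $v$ is almost constant on $J$.* For $x\in J$, the part of $v_0(x)$ produced by the source on $E$ does not depend on $x$. It equals
$$
b=\int_E\Bigl(\frac{e^{-\mu\xi}\cosh\mu\xi}\mu-P(\xi,\lambda)\Bigr)\gamma_0(\xi)\,d\xi ,
$$
and the expression in parentheses lies in $[1/(3\mu),2/\mu]$.

Let $X=\operatorname{ess\,sup}_{x\in J}\|v(x,\cdot)\|_{L^2(\mathbb T)}$, which is finite by (22), (23), and (25). On $J$ we have $\|\gamma(\xi,\cdot)\|_{L^2(\mathbb T)}\le X/(2\nu)$. The remaining parts of $v(x,\cdot)$ have the following bounds in $L^2(\mathbb T)$:

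- the source on $J$ contributes at most $X/(2\nu\mu)$ through all the $H_n$, and at most $X/(\nu\lambda^2)$ through $\zeta_0$;
- the source on $E$ contributes at most $\varepsilon$ through the $H_n$ with $n\ne0$;
- the terms with $\zeta_n$, $n\ne0$, contribute at most $24\varepsilon$, by (25).

Thus $\|v(x,\cdot)-b\|_{L^2(\mathbb T)}\le X/(\nu\mu)+25\varepsilon$. Since $0\le b\le2/\mu$, this and (21) give $X\le3/\mu$. Then $\int_E\gamma_0\,d\xi\ge3/4$ by (24), and
$$
b\ge\frac1{4\mu},\qquad \|v(x,\cdot)-b\|_{L^2(\mathbb T)}\le\frac4{\nu\lambda},\quad x\in J.\tag{26}
$$

*Step 5: The first harmonic is too large.* Since $\mathcal N$ is $1$-Lipschitz, (26) implies that, on $J$,
$$
\Bigl|\gamma_1(x)-\frac b{4\nu}e^{i(\nu\ln b+\phi(x))}\Bigr|\le\frac4{\nu\lambda}\le\frac b{8\nu}.
$$
By the choice of $\phi$, together with (20) and (23), the part of $\zeta_1$ coming from $J$ has modulus at least
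$$
\frac b{8\nu}\int_J\frac{\cosh\mu\xi}{|\cosh k_1\xi|}|P(\xi,s_1)|\,d\xi\ge\frac{e^{-\alpha_1\ell}\exp(-\lambda^{1/5})}{64\nu\mu}.
$$
The part coming from $E$ has modulus at most $3\lambda^{-1}e^{-\alpha_1(\ell+d)}$. Comparing with (25), we get
$$
\frac{\exp(-\lambda^{1/5})}{64\nu\mu}\le13\varepsilon .
$$
For large $\lambda_0$, this contradicts (21) for every $\nu\ge1$. ∎

### 4.3 Impossibility of linear stabilization

**Theorem 2 (Limits of linear feedback).** There is an absolute constant $\sigma_*$ such that the following holds for every $q\in L^\infty(0,\pi)$ and $\sigma\ge\sigma_*+\|q\|_{L^\infty}$.

(i) For every linear feedback, there is $f\in\mathrm{Lip}(\sigma)$ for which (16) has an unbounded solution.

(ii) There are $f^+,f^-\in\mathrm{Lip}(\sigma)$ such that, for each of them, no linear feedback achieves
$$
\exists M\colon\quad\|Z(t)\|\le M\|Z(0)\|\quad\text{for all }Z(0)\text{ and }t\ge0.\tag{27}
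$$
In particular, no linear feedback achieves global exponential stability. The function $f^+$ is $C^\infty$ and vanishes for $|z|\le1$, so it satisfies (6). The function $f^-$ vanishes for $|z|\ge1$, so it satisfies (5).

**Proof.** (i) Assume (B). By Proposition 2, $(\ell_0,\lambda_0)$ is active with $\ell_0=\lambda_0^{-1/2}$. If $(\ell_j,\lambda_j)$ is active, Proposition 3 and Lemma 4 give an active pair with
$$
\lambda_{j+1}\ge2\lambda_j,\qquad \ell_{j+1}=\ell_j+2\lambda_{j+1}^{-1/4}.
$$
The induction never stops, because $\ell_{j+1}\le\lambda_0^{-1/2}+2\sum_{i\ge1}(2^i\lambda_0)^{-1/4}\le1$. So there are active pairs with arbitrarily large $\lambda$, contradicting (19). Thus (B) fails for some $F\in\mathrm{Lip}(\sigma_*)$, and we take $f=F-qz$.

(ii) We say that $f_j\to f$ if $\int_0^\pi\sup_{|z|\le R}|f_j-f|^2dx\to0$ for every $R$. This makes $\mathrm{Lip}(\sigma)$ a separable metric space. Its smooth elements with compact support in $z\ne0$ are dense. To see this, compose $f(x,\cdot)$ with the odd $1$-Lipschitz map equal to $\min\{(z-1/n)_+,(2n-z)_+\}$ for $z\ge0$, and then mollify in $(x,z)$.

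Hence there are smooth $f_j\in\mathrm{Lip}(\sigma)$, $j\ge2$, supported in $1/j\le|z|\le j$, such that every $f\in\mathrm{Lip}(\sigma)$ is the limit of a subsequence. Put
$$
f^\pm(x,z)=\sum_{j\ge2}R_jf_j(x,z/R_j),\qquad R_j=(j!)^{\pm3}.
$$
The sets $R_j/j\le|z|\le jR_j$ are disjoint, so $f^\pm\in\mathrm{Lip}(\sigma)$ have the stated support and smoothness. For $|z|\le j$, the rescaled function $R_j^{-1}f^\pm(x,R_jz)$ differs from $f_j$ by at most $\sigma/j$. Thus every $f\in\mathrm{Lip}(\sigma)$ is a limit of rescalings of $f^+$, and also of $f^-$.

Suppose that a linear feedback achieves (27) for $f^+$ or $f^-$. By linearity, it does so for every rescaling, with the same $M$. Convergence in $\mathrm{Lip}(\sigma)$ implies convergence of the mild solutions, by Gronwall's inequality and dominated convergence. So (27) holds for every $f\in\mathrm{Lip}(\sigma)$, which contradicts (i). ∎

**Remark 3 (The obstruction is nonlinear).** The constant $\sigma_*$ is used only for linear terms. Therefore, every linear feedback that keeps solutions bounded for all $F=a(x)z$ with $|a|\le\sigma_*$ has an exponentially growing solution for some $F\in\mathrm{Lip}(1)$. Such feedbacks exist by Theorem 1. The obstruction is also not a loss of controllability, since heat equations with smooth globally Lipschitz reaction terms are null controllable [17].

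## 5 Conclusion

For pointwise time-invariant reaction terms, the Lipschitz constant alone does not decide whether linear boundary feedback can stabilize the heat equation globally. Bounded terms that are analytic near zero can be arbitrarily large, and an explicit controller of polynomial order stabilizes them from one boundary measurement. If either property is dropped, there is a known plant for which every linear time-invariant boundary feedback fails.

Several questions remain open: the value of the smallest $\sigma_*$, the weakest growth and smoothness conditions under which Theorem 1 holds, and whether the nonlinearities in Theorem 2 can be taken independent of $x$. Theorem 2(ii) also does not exclude asymptotic stability without a linear overshoot bound.

## Appendix A. Proof of Proposition 1

Let $\operatorname{Re}s\ge-\Omega/2$, $k=\sqrt s$, and $s'=s+\Omega=\kappa^2$. Then $\operatorname{Re}s'\ge4$ and $\operatorname{Re}\kappa\ge\max\{2,\operatorname{Re}k,|\kappa|/\sqrt2\}$. Put
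$$
D(s)=k\sinh\pi k=\pi s\prod_{n\ge1}\Bigl(1+\frac s{n^2}\Bigr),\qquad \Delta(s)=D(s)+K(s).
$$

*The characteristic function.* Define
$$
B_N=\prod_{n=0}^{N-1}\frac{s+n^2}{s'+n^2},\qquad B_\infty=\frac{D(s)}{D(s')},\qquad 
\Phi=\Bigl(1+\frac{s'}{N^2}\Bigr)^{-N}\prod_{n\ge N}\Bigl(1+\frac{s'}{n^2}\Bigr)^{-1}.
$$
Then $K(s)=(1-B_N)\Phi D(s')$, and
$$
\frac{\Delta(s)}{D(s')}-1=(B_\infty-B_N)-(1-B_N)(1-\Phi).
$$
All factors in these products have modulus at most $1$, and such factors satisfy $|1-\prod\xi_j|\le\sum|1-\xi_j|$. Using $|s'+n^2|\ge\max\{n^2,(|s'|+n^2)/\sqrt2\}$, we find
$$
|B_\infty-B_N|\le\frac{2\Omega}N,\qquad |1-B_N|\le\frac{3\Omega}{\sqrt{|s'|}},\qquad |1-\Phi|\le\min\Bigl\{2,\frac{3|s'|}N\Bigr\}\le\sqrt{\frac{6|s'|}N}.
$$
Since $\Omega=\sqrt N/16$, it follows that $|\Delta(s)/D(s')-1|\le1/2$. As $|D(s')|\ge\frac25|\kappa|e^{\pi\operatorname{Re}\kappa}$, we obtain
$$
|\Delta|\ge\tfrac15|\kappa|e^{\pi\operatorname{Re}\kappa},\qquad |K/\Delta|\le4|\Phi|.\tag{A.1}
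$$
Moreover, $|s'+n^2|\le|s'+N^2|$ for $n\le N$, so
$$
|\Phi D(s')|=\frac{|p_N(s')|}{|1+s'/N^2|^N}\le\pi N^2\Bigl(\frac{N^N}{N!}\Bigr)^2\le\pi N^2e^{2N}.
$$
Together with $|\Phi|\le1$, this gives
$$
|\Phi|\le e^{-\pi(\operatorname{Re}\kappa-N)_+}.\tag{A.2}
$$

*The kernel for $q=0$.* Since $s$ is not an eigenvalue of $A_c$, the resolvent equation reduces to $sz-z''=g$, $z'(0)=0$, $z'(\pi)=-K(s)z(0)$. Its unique solution has the kernel
$$
G_0=\frac{\cosh(k\min\{x,\xi\})\cosh\bigl(k(\pi-\max\{x,\xi\})\bigr)}{\Delta}-\frac K\Delta\,\frac{\sinh\bigl(k(x-\xi)_+\bigr)}k .
$$
By (A.1), the first term is at most $5|\kappa|^{-1}e^{-|x-\xi|\operatorname{Re}\kappa}$ in modulus.

For the second term, let $d=x-\xi>0$. Then
$$
\Bigl|\frac{\sinh kd}k\Bigr|\le\min\{d,|k|^{-1}\}e^{d\operatorname{Re}k}\le\frac2{|\kappa|}e^{d\operatorname{Re}\kappa}.
$$
The last step is immediate if $|k|\ge|\kappa|/2$. Otherwise $\operatorname{Re}\kappa-\operatorname{Re}k\ge|\kappa|/5$, and $de^{-|\kappa|d/5}\le2/|\kappa|$. By (A.1) and (A.2), the second term is at most $8|\kappa|^{-1}e^{d\min\{\operatorname{Re}\kappa,N\}}$. Thus $G_0$ satisfies (10) with $13$ in place of $26$.

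*General $q$.* In the norm $\sup_xe^{-\varrho x}|z(x)|$, the operator $z\mapsto G_0(qz)$ has norm at most $13\pi\|q\|_{L^\infty}/|\kappa|\le1/2$. So $s$ is not an eigenvalue of $\mathcal A_q$, and the series $G_q=\sum_{j\ge0}(G_0q)^jG_0$ gives (10). Since the resolvent is compact and the semigroup is analytic, the growth bound is less than $-\Omega/2$. ∎

## Appendix B. Proof of Proposition 2

We first note a consequence of (B). Let $a$ be real and supported in $[0,1]$, with $|a|\le\sigma_*$, and let $\operatorname{Re}s>0$. Then
$$
\psi=G(s)(a\psi)\ \text{ on }(0,1)\quad\Longrightarrow\quad\psi=0.\tag{B.1}
$$
Otherwise, $Z=(s-\mathcal A)^{-1}(a\psi,0)$ is nonzero, and the real or imaginary part of $e^{st}Z$ is an unbounded solution of (16) with $F=az$.

Let $\mu=\sqrt{\lambda_0}$ and suppose that $(1/\mu,\lambda_0)$ is not active. Since $P(\cdot,\lambda_0)$ is real, its $L^1(0,1/\mu)$ norm is less than $\mu^{-4}$. Hence the set
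$$
E=\{\xi\in(0,1/\mu)\colon|P(\xi,\lambda_0)|\le2\mu^{-3}\}
$$
has measure at least $1/(2\mu)$. On $E\times E$, the kernel (18) is bounded and satisfies
$$
G(x,\xi,\lambda_0)\ge\frac1{e\mu}-\frac4{\mu^3}\ge\frac1{3\mu}.
$$
It therefore defines a compact positive operator on $L^2(E)$ with spectral radius $R\ge|E|/(3\mu)\ge1/(6\lambda_0)$. By the Krein–Rutman theorem, the spectral radius of a compact positive operator is an eigenvalue whenever it is positive. This contradicts (B.1) with $a=\mathbf 1_E/R\le\sigma_*$. ∎

## Appendix C. Proof of Proposition 3

We use a maximum-point argument in the style of Wiman and Macintyre [18]. Fix an absolute $p\ge16$ such that every function $\varphi$ analytic in $\operatorname{Re}\zeta>-p$ with
$$
\varphi(0)=1,\qquad |\varphi(\zeta)|\le(1+\operatorname{Re}\zeta/p)^{-p}\tag{C.1}
$$
satisfies $|\varphi(\zeta)-e^{-\zeta}|\le1/10$ for $|\zeta|\le5$. Such a $p$ exists by Montel's theorem. Indeed, any limit as $p\to\infty$ satisfies $|e^\zeta\varphi(\zeta)|\le1$ with equality at $0$, and so equals $e^{-\zeta}$.

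By (19), the function $(\operatorname{Re}s-\lambda/2)^pm(\ell,s)$ attains its maximum over $\operatorname{Re}s\ge\lambda/2$ at some $s_*$. By symmetry, we may take $\operatorname{Im}s_*\ge0$. Put $\eta=\operatorname{Re}s_*-\lambda/2$ and $m_*=m(\ell,s_*)$. Activity and maximality give $\eta>0$ and
$$
m_*\ge\Bigl(\frac\lambda{2\eta}\Bigr)^p\lambda^{-2},\qquad m\Bigl(\ell,s_*+\frac{\eta\zeta}p\Bigr)\le m_*\Bigl(1+\frac{\operatorname{Re}\zeta}p\Bigr)^{-p}.\tag{C.2}
$$
Let $a$, extended by zero, attain $m(\ell,s_*)$, and let $L(s)=\int_0^\ell a(\xi)P(\xi,s)\,d\xi$. Then $\varphi(\zeta)=L(s_*+\eta\zeta/p)/L(s_*)$ satisfies (C.1).

*Step 1: $m_*<1$.* Suppose that $m_*\ge1$, and let $\tilde a=a/m_*$ and $s=s_*+\eta\zeta/p$ with $|\zeta|\le5$. By (17), $|H(x,\xi,s)\cosh k\xi/\cosh kx|\le3/|k|$. So the equation $\psi=\cosh k\cdot+H(s)(\tilde a\psi)$ on $[0,1]$ has a solution, analytic in $s$, with $|\psi/\cosh k\cdot-1|\le C\lambda^{-1/2}$. By (18),
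$$
G(s)(\tilde a\psi)=\psi-\Theta(s)\cosh k\cdot,\qquad \Theta(s)=1+\int_0^\ell\tilde a(\xi)P(\xi,s)\frac{\psi(\xi)}{\cosh k\xi}\,d\xi .
$$
With $\theta=\arg L(s_*)$, the bounds (C.2) give
$$
|\Theta(s)-1-e^{i\theta-\zeta}|\le\tfrac1{10}+C\lambda^{-1/2}<\tfrac14 .
$$
The function $1+e^{i\theta-\zeta}$ has a zero with $|\zeta|\le\pi$, and its modulus exceeds $1/4$ on the unit circle around this zero. By Rouché's theorem, $\Theta$ has a zero, contradicting (B.1).

*Step 2: Moving to the right.* Let $\Lambda=4\operatorname{Re}s_*=2\lambda+4\eta$. From $m_*<1$ and (C.2), we get $\eta\ge\frac12\lambda^{7/8}$. Hence $\Lambda/\eta\le8\Lambda^{1/8}$. The first bound in (C.2) also gives $m_*\ge\Lambda^{-p}$.

In the strip $\operatorname{Re}s_*-\eta/2\le\operatorname{Re}s\le\Lambda$, we have $|L|\le2^pm_*$. The width of this strip lies between $3\Lambda/4$ and $\Lambda$. By the Poisson formula for a strip, the boundary segment
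$$
I=\{\Lambda+i\omega\colon\Lambda\le\omega-\operatorname{Im}s_*\le2\Lambda\}
$$
has harmonic measure $\vartheta\ge\eta/(C\Lambda)$ at $s_*$. Since $\ln|L|$ is subharmonic and bounded above,
$$
m_*\le(2^pm_*)^{1-\vartheta}\bigl(\max_I|L|\bigr)^\vartheta .
$$
Therefore
$$
\max_I|L|\ge2^{-p/\vartheta}m_*\ge\exp(-C\Lambda^{1/8})\ge\exp(-\Lambda^{1/5}).
$$
Every point of $I$ has the form $\Lambda(1+i\nu)$ with $\nu\ge1$, and $m(\ell,s)\ge|L(s)|$. ∎
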